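\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\N}{\mathbb N}
\newcommand{\NN}{\overline{\mathbb N}}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[On deformation types of germs of finite morphisms]{On deformation types of germs of finite morphisms of smooth surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Germs of finite morphisms of smooth complex surfaces of arbitrary degree $d$ are classified up to deformation by pairs consisting of a braid and a tuple of permutations. Deformation equivalence is shown to coincide with oriented topological equivalence. For every $d$ the deformation types form finitely many computable series, and the largest number of integer parameters in a series is determined. Normal forms of all five-sheeted germs are listed, and a question of Kulikov on invariants of germs is answered for all $d\ge5$.
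\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $F:(U,o')\to(V,o)$ be a {\it germ of finite cover}, that is, a finite holomorphic map of degree $d\ge2$ between germs of smooth complex surfaces. We write it as
$$u=f(z,w),\qquad v=g(z,w).$$
Let $R$ be the divisor of its Jacobian $J$, let $B=F(R_{red})$ be the branch curve, and let $G_F\subset\mathbb S_d$ be the monodromy group. A {\it deformation} of $F$ is a holomorphic family of $d$-sheeted germs whose branch curves form an equisingular family. Deformations and changes of coordinates generate {\it deformation equivalence}.

Kulikov studied three-sheeted germs in \cite{K0} and classified four-sheeted germs up to deformation equivalence in \cite[Theorem 1]{K1}. His list consists of finitely many series, each depending on at most two integers. He asked for a finite complete set of invariants in any degree \cite[Problem 1]{K1}. Results in higher degrees concern special branch curves: see \cite{K2,K3} for curves with $ADE$ singularities and \cite{MP} for generic covers branched along $u^n=v^m$. Here we treat all degrees and all branch curves.

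To state the results we need some notation. Choose $u,v$ so that $u=0$ is not tangent to $B$, and put $n=\mult B$. A disc $D$ in the line $u=\eps$ meets $B$ in $n$ points and is covered by a surface $\Sigma=F^{-1}(D)$. A geometric base of the fundamental group of $D\setminus B$ gives the braid monodromy $\beta\in\Br_n$ of $B$ and the monodromy $\bs=(\sigma_1,\dots,\sigma_n)\in\mathbb S_d^n$ of $\Sigma\to D$. We call $(\beta,\bs)$ the {\it pair of} $F$. Braids obtained in this way from curve germs are called {\it algebraic}. An abstract pair $(\beta,\bs)$ is {\it admissible} if
\begin{itemize}
\item $\beta$ is algebraic and its Hurwitz action fixes $\bs$;
\item all $\sigma_i\ne1$, and they generate a transitive subgroup of $\mathbb S_d$;
\item the corresponding $d$-sheeted cover $M(\beta,\bs)$ of $S^3$, branched along the closed braid, is simply connected.
\end{itemize}
Two pairs are {\it conjugate} if they lie in one orbit of $\Br_n\times\mathbb S_d$. Two germs $F,F'$ are {\it topologically equivalent} if $F'\circ\varphi=\psi\circ F$ for germs of orientation preserving homeomorphisms $\varphi,\psi$, where $\psi$ also preserves the orientations of the branches of $B$.

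\begin{thm}\label{T1}
For germs of finite covers $F,F'$ the following conditions are equivalent:
\begin{itemize}
\item[$(i)$] $F$ and $F'$ are deformation equivalent;
\item[$(ii)$] $F$ and $F'$ are topologically equivalent;
\item[$(iii)$] the pairs of $F$ and $F'$ are conjugate.
\end{itemize}
The pairs of germs of finite covers are exactly the admissible pairs.
\end{thm}

Some power of an algebraic braid $\beta$ is a product of Dehn twists $T_C$ along disjoint circles $\partial D_C$, and $\beta$ permutes the discs $D_C\subset D$ (see Subsection \ref{roots}). We call $D_C$ {\it free} if its inverse image in $\Sigma$ is a union of discs. Let $e(C)$ be the order of the monodromy along $\partial D_C$, let $O_1,\dots,O_k$ be the orbits of free discs, and put $\tau_i=\prod_{C\in O_i}T_C^{e(C)}$. The {\it series} generated by $(\beta,\bs)$ consists of the pairs
\begin{equation}\label{series}
(\beta\tau_1^{n_1}\cdots\tau_k^{n_k},\ \bs),\qquad (n_1,\dots,n_k)\in\mathbb Z_{\ge0}^k .
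\end{equation}
Let $\Omega(d)$ be the number of prime factors of $d$, counted with multiplicity.

\begin{thm}\label{T2}
For every $d$ there is a finite list of admissible pairs with the following properties.
\begin{itemize}
\item[$(i)$] All members of their series are admissible, and the pair of any $d$-sheeted germ is conjugate to a member of exactly one of these series.
\item[$(ii)$] For each series there is a subgroup $A\subset\mathbb S_k$ such that two members \eqref{series} define deformation equivalent germs if and only if their parameters differ by a permutation from $A$.
\item[$(iii)$] The list and the groups $A$ are computable from $d$.
\item[$(iv)$] The largest number $k$ of parameters in these series is
$$\kappa(d)=\begin{cases} d-2&\text{if $d$ is odd or $d=2$},\\ d-4+\Omega(d)&\text{if $d\ge4$ is even}.\end{cases}$$
\end{itemize}
\end{thm}

\begin{cor}\label{C1}
The number of deformation types of $d$-sheeted germs whose branch curves have Milnor number at most $N$ is asymptotic to $c_dN^{\kappa(d)}$ as $N\to\infty$, where $c_d>0$.
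\end{cor}

For $d\ge6$ we give the algorithm but do not write out its output. For $d=5$ we give normal forms. If $Q(z,w)$ is a Weierstrass polynomial of degree $4$ in $w$, put
$$F_Q=\Big\{u=z,\quad v=\int_0^wQ\,dw\Big\}.$$
In the table below $Q=z^{4a}q(w/z^a)$, where $a\in\N$ unless the row says otherwise, and
\begin{itemize}
\item $\NN=\N\cup\{\infty\}$, $t=z^{1/2}$, and $z^\infty=(\pm t)^\infty=0$;
\item $\langle X,X'\rangle=((x-1)^2-X)((x+1)^2-X')$;
\item $\xi(X)=(3-10X+15X^2)/(5-30X-15X^2)$.
\end{itemize}
The last two columns describe the four Puiseux roots of the divisor $R$ and those of the divisor $F_*R$. Two roots have order of contact $a$, respectively $5a$, except that an entry $i_\ell$ denotes a group of $i$ roots within which this order is increased by $\ell$.

\begin{thm}\label{T3}
Every five-sheeted germ of finite cover is deformation equivalent to exactly one of the following: the germ $(z,w^5)$, the germ $(zw,z^2+w^3)$, or a germ $F_Q$ from the table.
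\end{thm}

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.35}\setlength{\tabcolsep}{4pt}
\begin{tabular}{r|l|l|l|l}
&$q(x)$&parameters&$R$&$F_*R$\\ \hline
1&$x^4-1$&$4a\in\N$&--&--\\
2&$x^4-x$&$3a\in\N$, $a\notin\N$&--&--\\
3&$(x^2-z^{2c})(x^2-1)$&$2a\in\N$, $2c\in\NN$&$2_c$&$2_{3c}$\\
4&$(x^2-5)(x^2-1-z^b)$&$2a\in\N$, $b\in\NN$&--&$2_b$\\
5&$\langle z^{2c},z^{2c'}\rangle$&$2c,2c'\in\NN$, $c\le c'$&$2_c,2_{c'}$&$2_{3c},2_{3c'}$\\
6&$\langle t^{4c},(-t)^{4c}\rangle$&$a+\frac12\in\N$, $4c\in\NN$&$2_c,2_c$&$2_{3c},2_{3c}$\\
7&$\langle5+z^b+5z^{b'},\,5+5z^b+z^{b'}\rangle$&$b,b'\in\NN$, $b\le b'$&--&$2_b,2_{b'}$\\
8&$\langle5+t^{2b},\,5+(-t)^{2b}\rangle$&$a+\frac12\in\N$, $2b\in\NN$&--&$2_b,2_b$\\
9&$\langle z^{2c},\,5z^{2c}+z^b-20\rangle$&$b,2c\in\NN$&$2_c$&$2_{3c},2_b$\\
10&$(x-1)(x^3-z^{3c})$&$3c\in\NN$&$3_c$&$3_{4c}$\\
11&$(x-1)(x-z^c)(x^2-z^{2c+2c'})$&$c\in\N$, $2c'\in\NN$&$3_c\supset2_{c'}$&$3_{4c}\supset2_{3c'}$\\
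12&$(x-1)(x+z^{2c}-z^{b+c})(x^2-5z^{2c})$&$2c\in\N$, $b+c\in\NN$, $b>0$&$3_c$&$3_{4c}\supset2_b$\\
13&$(x-1)(x-\xi(z^{2c})-z^b)(x^2-z^{2c})$&$2c\in\NN$, $b\in\N$, $b<3c$&$2_c$&$3_b\supset2_{3c-b}$\\
14&$(x-1)(x-\xi(z^{2c}))(x^2-z^{2c})$&$2c\in\NN$&$2_c$&$3_{3c}$\\
15&$(x^2-1)(x+1-z^c)\big(x-\frac{1+z^{3c+b}}{5(1-z^c)}\big)$&$c\in\N$, $b\in\NN$&$2_c$&$3_{3c}\supset2_b$
\end{tabular}
\end{center}
\medskip

\begin{cor}\label{C2}
The monodromy groups of five-sheeted germs are $\mathbb Z_5$, $\mathbb D_5$, $\mathbb A_5$ and $\mathbb S_5$. The deformation type of such a germ is determined by the singularity types of the divisors $R$ and $F_*R$, their branches being taken with multiplicities.
\end{cor}

Kulikov also asked whether, for $d\ge5$, inequivalent germs can share the singularity types of $B$ and $R$, the monodromy group, and the set of conjugacy classes of the $\sigma_i$. By Proposition \ref{question}, this happens for every $d\ge5$.

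The equivalence of $(i)$ and $(iii)$ in Theorem \ref{T1} makes the criterion \cite[Corollary 2]{K1} effective: it replaces the group of $D$-automorphisms used there by the centralizer of a braid. Its proof follows the analysis of centralizers by Gonz\'alez-Meneses and Wiest \cite{GW} and relies on a theorem of Bessis, Digne and Michel \cite{BDM}. Closely related spaces of Puiseux series are studied in \cite{BDR}. The topological part rests on a theorem of Mar\'in and Mattei \cite{MM}, and the language of clusters is borrowed from \cite{DDMM}.

Section 1 contains definitions and auxiliary results. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 2, 3 and 4. Section 5 deals with Kulikov's question.

\section{Definitions and auxiliary results}

\subsection{Deformations of curves and of covers.}\label{known}
We use the following known facts.
\begin{itemize}
\item A holomorphic family of reduced Weierstrass polynomials in $v$ whose discriminants have constant order in $u$ is equisingular, and equisingular families are topologically trivial \cite{Z}.
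\item A transitive action of $\pi_1(V\setminus B)$ on $d$ points defines a unique cover of $V$ by a normal surface germ (Grauert--Remmert). This germ is smooth if and only if its link is simply connected \cite{Mu}.
\item An equisingular deformation of the branch curve of $F$ lifts to a deformation of $F$ with constant monodromy \cite[Proposition 3]{K1}.
\end{itemize}

The conjugacy class of the pair of $F$ does not depend on the coordinates. Indeed, join two coordinate systems as in the Introduction by a complex line. All but finitely many of its points are again such systems, and in each of them the discriminant of $B$ has order $\mu(B)+n-1$. So the braid and the cover vary by an isotopy.

\subsection{Root sets and their braids.}\label{roots}
Let $\theta$ act on convergent Puiseux series by $u^r\mapsto e^{2\pi ir}u^r$. A {\it root set} is a finite $\theta$-invariant set $Y$ of such series of positive order. It defines the curve $\prod_{y\in Y}(v-y)=0$, which is not tangent to $u=0$ if and only if all the orders are at least $1$. For small $\eps$, the sets $Y(\eps e^{i\phi})$, $0\le\phi\le2\pi$, form a loop $\beta_Y$ in the space of $n$-point subsets of $\mathbb C$. This loop is the braid monodromy. Base points for different small $\eps$ are identified along the real axis.

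A {\it cluster} is a subset $C=\{y\in Y\mid\ord(y-y_0)\ge r\}$, $y_0\in Y$, with at least two elements. Let $y_C$ be its barycentre and $\delta(C)$ the least order of a difference of its elements. Its {\it length} is $\ell(C)=\delta(C)-\delta(C^+)$, where $C^+$ is the next larger cluster; we put $\ell(Y)=\delta(Y)$. If $K$ is a large constant and $\eps$ is small, then the annulus
\begin{equation}\label{ann}
K\eps^{\delta(C)}<|v-y_C(\eps)|<K^{-1}\eps^{\delta(C)-\ell(C)}
\end{equation}
separates $C(\eps)$ from the rest of $Y(\eps)$. Let $D_C$ be the disc bounded by its middle circle. The braid $\beta_Y$ permutes these discs as $\theta$ permutes the clusters. When $u$ turns through an angle $\phi$, the maximal proper subclusters and the remaining points of $C$ turn about $y_C$ through $\delta(C)\phi$, up to terms of higher order. Hence, for a common denominator $N$ of all exponents,
\begin{equation}\label{multi}
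\beta_Y^N=\prod_CT_C^{N\ell(C)}.
\end{equation}
A product of twists along disjoint non-isotopic circles determines the circles and the exponents \cite[\S3.3]{FM}. So the discs $D_C$, up to isotopy, and their lengths depend only on the braid. For the curve $B$ defined by $Y$, the order of the discriminant gives
\begin{equation}\label{mu}
\mu(B)=\sum_C|C|(|C|-1)\ell(C)-n+1.
\end{equation}

\subsection{Motions of root sets.}
A {\it motion} is a family of root sets $Y_s=\{y_{1,s},\dots,y_{n,s}\}$, piecewise linear in $s\in[0,1]$, in which all $\ord(y_{i,s}-y_{j,s})$ are constant. Its {\it trace} is the homotopy class of the path $Y_s(\eps)$. Each linear piece extends to nearby complex values of $s$ and gives an equisingular family of curves.

\begin{prop}\label{motion}
Let $Y,Y'$ be root sets, and let $c$ be a homotopy class of paths from $Y(\eps)$ to $Y'(\eps)$ such that $\beta_Yc=c\beta_{Y'}$. Then $c$ is the trace of a motion from $Y$ to $Y'$ in which no series has order smaller than the least order occurring in $Y\cup Y'$.
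\end{prop}

\begin{proof}
We use induction on $n$. For $n=1$ take a segment. Let $n\ge2$. By \eqref{multi}, $c$ takes the discs of $Y$ to those of $Y'$ and preserves lengths. In particular, $\delta(Y)=\delta(Y')=:\delta$. Translations are motions, so we may assume that both barycentres vanish. Then each root has the form $\alpha u^\delta+\cdots$. The coefficients $\alpha$ form two sets $Z,Z'\subset\mathbb C$, invariant under multiplication by $\zeta=e^{2\pi i\delta}$.

Contract the discs of the maximal proper clusters to points. Then $\beta_Y$ and $\beta_{Y'}$ become the rotations of $Z$ and $Z'$ through $2\pi\delta$, and $c$ becomes a path $\hat c$ from $Z$ to $Z'$ which conjugates them. The space of $\zeta$-invariant subsets of $\mathbb C$ with $|Z|$ points is connected. By \cite{BDM} (see \cite[Section 3]{GW}), loops in this space give the whole centralizer of the rotation braid. Hence $\hat c$ is represented by a piecewise linear path $Z_s=\{\alpha_s\}$ of $\zeta$-invariant sets. This path lifts to the motion $y_s=y+(\alpha_s-\alpha)u^\delta$. We may therefore assume that $Z=Z'$ and that $\hat c$ is trivial.

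For $\alpha\in Z$ let $Y_\alpha$ consist of the series $y-\alpha u^\delta$, $y\in Y$, of order greater than $\delta$; define $Y'_\alpha$ in the same way. A braid preserving a system of disjoint discs decomposes uniquely into the braid of the discs and the braids inside them. Thus $c$ is a collection of paths $c_\alpha$ from $Y_\alpha(\eps)$ to $Y'_\alpha(\eps)$, and the hypothesis becomes
\begin{equation}\label{rec}
\beta_\alpha c_{\zeta\alpha}=c_\alpha\beta'_\alpha ,
\end{equation}
where $\beta_\alpha,\beta'_\alpha$ are the paths $Y_\alpha(\eps e^{i\phi})$, $Y'_\alpha(\eps e^{i\phi})$, $0\le\phi\le2\pi$.

Choose one $\alpha$ in each orbit of $\zeta$, and let $p$ be the size of the orbit. Then $Y_\alpha,Y'_\alpha$ are root sets in the variable $u^{1/p}$. Applying \eqref{rec} $p$ times, we see that $c_\alpha$ conjugates their braids. By induction, $c_\alpha$ is the trace of a motion in which all orders in $u$ exceed $\delta$. The powers of $\theta$ carry it to motions of the sets $Y_{\zeta^j\alpha}$. Their traces satisfy \eqref{rec}, so they are the $c_{\zeta^j\alpha}$. Together these motions give the required motion of $Y$.
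\end{proof}

\subsection{The pencil of a germ.}\label{pencil}
Replace $u$ by a general linear combination of $u$ and $v$. Let $m$, $r$ and $\mu$ be the multiplicity, the number of branches and the Milnor number of the curve $f=0$. Let $m_p$ be its multiplicities at the base points $p$ of the pencil $\langle f,g\rangle$, including the infinitely near ones. Denote intersection numbers at $o'$ by $(\cdot,\cdot)$, and put $W=(f,J)$. This is the number of critical points of $\Sigma\to D$, counted with multiplicity. So $n\le W$ and $\chi(\Sigma)=d-W$.

\begin{lem}\label{W}
We have $W=d+\mu-1=2d-\sum m_p-r\le 2d-m-d/m$. In particular, $n\le2d-2$, and $\Sigma$ is a disc if and only if $dF(o')\ne0$.
\end{lem}

\begin{proof}
The first equality is the L\^e--Greuel formula. Blow up the base points, and let $f'$ be another general member of the pencil. By Bertini's theorem, the strict transforms of $f=0$ and $f'=0$ are smooth and disjoint, and they meet the exceptional divisor transversally at smooth points. Hence $d=\sum m_p^2$ and $\mu=\sum m_p(m_p-1)-r+1$, which gives the second equality.

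Let $L$ be a general line through $o'$. Since $f|_L$ has order $m$, the pair $(U,L+\frac1m\{f=0\})$ is log canonical by inversion of adjunction \cite[Theorem 5.50]{KM}. For the exceptional curve met by a branch $\Gamma$ of $f=0$, this means that
$$\mult\Gamma+\tfrac1m(\Gamma,f')\le1+\sum_p\mult_p\Gamma .$$
Summing over $\Gamma$, we get $m+d/m\le r+\sum m_p$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

By the Zariski--van Kampen theorem, the tuples fixed by the braid of $B$ are the homomorphisms $\pi_1(V\setminus B)\to\mathbb S_d$. The link of the corresponding normal cover is $M(\beta,\bs)$. So the last assertion follows from Subsection \ref{known}.

$(iii)\Rightarrow(i)$. By Proposition \ref{motion}, a braid conjugating the two pairs is the trace of a chain of equisingular deformations from $B$ to $B'$. Lift this chain to deformations of $F$. The resulting germ has the same branch curve and monodromy as $F'$, so it is isomorphic to $F'$.

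$(i)\Rightarrow(ii)$. A topological trivialization of the family of branch curves lifts to the covers.

$(ii)\Rightarrow(iii)$. If $B$ is smooth or a node, then $\pi_1(V\setminus B)$ is abelian, $\psi$ takes meridians to meridians, and the assertion is clear. Otherwise we use \cite[Th\'eor\`eme A]{MM}. It gives a homeomorphism $\Psi:(V,B)\to(V,B')$ with the following properties: it preserves the orientations; it induces the same isomorphism of the fundamental groups of the complements as $\psi$, up to conjugation; and it lifts to a homeomorphism of the minimal embedded resolutions which is holomorphic near the double points of the total transform.

The lift preserves the weighted dual graph, so it preserves the curve $E$ of the first blowup. Take a smooth curve germ transversal to $E$ at a point close to, but different from, a double point. Its image $L\subset V$ and the curve $L'=\Psi(L)$ are smooth, holomorphic, and not tangent to $B$ and $B'$ respectively. Compute the two pairs using $L$ and $L'$ as the lines $u=0$.

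We have $\pi_1(V\setminus(B\cup L))=\mathbb F_n\rtimes\langle\lambda\rangle$. Here $\mathbb F_n$ is freely generated by a geometric base $\gamma_1,\dots,\gamma_n$, the meridian $\lambda$ of $L$ acts on it as $\beta$, and $\gamma=\gamma_1\cdots\gamma_n$ is a longitude of $L$. After a conjugation, $\Psi_*\lambda=\lambda'$ and $\Psi_*\gamma=\gamma'\lambda'^j$ for some $j$. The subgroup $\mathbb F_n$ is the normal closure of the meridians of $B$. Hence $\Psi_*$ maps it onto $\mathbb F'_n$, and $j=0$. Moreover, each $\Psi_*\gamma_i$ is conjugate in $\mathbb F_n'$ to an element of the geometric base. By Artin's theorem \cite[Theorem 1.9]{Bi}, an automorphism of a free group which permutes the conjugacy classes of the generators and fixes their product is a braid. This braid conjugates $\beta$ to $\beta'$, because $\Psi_*\lambda=\lambda'$. It takes $\bs$ to $\bs'$ up to renumbering of the sheets, because $\psi$ lifts to the covers. \qed

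\section{Proof of Theorem \ref{T2}}

\subsection{Free clusters.}
We call a cluster $C$ free if $D_C$ is free. Every component of the inverse image of $D\setminus D_C$ meets $\partial\Sigma$. Therefore $C$ is free if and only if all circles lying over $\partial D_C$ are contractible in $\Sigma$. In particular, subclusters of free clusters are free.

\begin{lem}\label{twist}
Let $(\beta,\bs)$ be admissible, let $O$ be the orbit of a free cluster $C$, and let $j\in e(C)\mathbb Z$. Assume that $\ell(C)+j>0$, and that $\ell(C)+j\ge1$ if $C=Y$. Then the pair $(\beta\prod_{C'\in O}T_{C'}^j,\bs)$ is admissible. It has the same discs; the lengths in $O$ are increased by $j$, and the others are unchanged.
\end{lem}

\begin{proof}
For all $C'\in O$ and $y\in C'$ replace $y$ by $y_{C'}+u^j(y-y_{C'})$. We get a root set with orders at least $1$ and with the stated lengths. The contents of each $D_{C'}$ are rescaled and make $j$ additional turns. So the new braid is $\beta\prod T_{C'}^j$, and it is algebraic.

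The manifold $M(\beta,\bs)$ is an open book with page $\Sigma$. Its monodromy is the lift of $\beta$ fixing $\partial\Sigma$. Since $e(C')$ divides $j$, the twist $T_{C'}^j$ lifts to a product of powers of twists along the circles over $\partial D_{C'}$. Hence it fixes $\bs$. These circles bound discs, so the lift is isotopic to the identity relative to $\partial\Sigma$, and $M$ does not change.
\end{proof}

\begin{lem}\label{long}
In an admissible pair, every cluster of length at least $2d$ is free.
\end{lem}

\begin{proof}
Take a germ $F$ with this pair, and let $\eps\to0$. A component of the inverse image of \eqref{ann} covers it with degree at most $d$. So it is biholomorphic to an annulus $\Lambda^{-1}<|x|<\Lambda$ with $\Lambda\ge(K\eps)^{-1}$. The functions $z,w$ are bounded on it, uniformly in $\eps$. By Cauchy's inequalities, their Laurent coefficients of $x^j$ are $O(\Lambda^{-|j|})$. Hence the circle $|x|=1$ lies in a ball of radius $K'\eps$ centred at one of its points $p$, where $K'$ is a constant. Also $p\to o'$.

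By the \L ojasiewicz gradient inequality, $|df(p)|\ge c|f(p)|^\vartheta=c\eps^\vartheta$ for some $c>0$ and $\vartheta<1$. The second derivatives of $f$ are bounded. So, after rescaling the ball to the unit ball, the function $(f-\eps)/(K'\eps|df(p)|)$ is within $O(\eps^{1-\vartheta})$ of a linear form of norm one in the $C^1$ norm. Therefore $\Sigma$ meets the ball in a disc, and the circle is contractible in $\Sigma$.
\end{proof}

\subsection{Proof of $(i)$--$(iii)$.}
Call an admissible pair {\it basic} if Lemma \ref{twist} cannot be applied to it with $j<0$. The operations of that lemma commute, and they change neither the free discs nor the numbers $e(C)$. Hence every admissible pair has the form \eqref{series} for a unique basic pair and unique $n_1,\dots,n_k$. This presentation is compatible with the action of $\Br_n\times\mathbb S_d$. So series of non-conjugate basic pairs have no conjugate members, and an element conjugating two members of one series fixes its basic pair. Let $A$ be the group of permutations of $O_1,\dots,O_k$ induced by the stabilizer of the basic pair. Then $(i)$ and $(ii)$ hold for any list of representatives of the classes of basic pairs.

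By Lemmas \ref{W} and \ref{long}, a basic pair satisfies
\begin{equation}\label{bounds}
n\le2d-2,\qquad \ell(C)<\max\{2d,\,e(C)+1\}\quad\text{for all }C.
\end{equation}
By \eqref{mu}, this bounds $\mu(B)$ explicitly in terms of $d$. There are finitely many singularity types with bounded Milnor number, and each gives one conjugacy class of braids. So the list is finite.

To compute it, take one braid $\beta$ for each of these types, and all transitive tuples of non-trivial permutations fixed by $\beta$. Admissibility means that $M(\beta,\bs)\cong S^3$, which is decidable \cite{Th}. Freeness is decided by the Hurwitz formula. Generators of the centralizer $Z(\beta)$ are computable \cite{GW}. They give the orbits of $Z(\beta)\times\mathbb S_d$ on the finite set of tuples and, by Schreier's lemma, generators of the stabilizers. This proves $(iii)$.

\subsection{Upper bound for the number of parameters.}
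Let $k(F)$ be the number of orbits of free clusters of $F$. If $dF(o')\ne0$, then $k(F)\le n-1\le d-2\le\kappa(d)$ by Lemma \ref{W}. The other case follows from the next two lemmas.

Write $R=R_1+\dots+R_I$, where each branch is repeated according to its multiplicity. Let $\nu(F)$ be the number of branches of $B$, and put
$$\rho_i=\deg F|_{R_i},\qquad \omega(x)=1+\Omega(x),\qquad S(F)=\sum_{i=1}^I\omega(\rho_i).$$

\begin{lem}\label{collapse}
If $dF(o')=0$, then there is a $d$-sheeted germ $F_0$ with $dF_0(o')=0$ such that $k(F)\le S(F_0)-\nu(F_0)$.
\end{lem}

\begin{proof}
Divide $Y$ into {\it blocks}: the maximal free clusters and the remaining single roots. Surround each single root by a small disc. Replace every block by its barycentre, keeping the cover outside the discs of the blocks. The inverse images of these discs are unions of discs, so the open book does not change. We obtain an admissible pair with the same page $\Sigma$. Let $F_0$ be its germ; then $dF_0(o')=0$ by Lemma \ref{W}. A branch of its branch curve corresponds to an orbit of blocks, say of size $s$. A ramification branch of $F_0$ of multiplicity $e-1$, mapped onto this branch with degree $\rho$, corresponds to an orbit of $s\rho$ discs in $\Sigma$, each of degree $e$.

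Fix an orbit of $s$ blocks, and let $sn_1,\dots,sn_q$ be the sizes of the $\theta$-orbits of roots in it. The orbits of clusters and of roots in these blocks form a rooted tree with $q$ leaves. At most $q-1$ vertices have two or more children. Passing from a vertex with one child to that child multiplies the size of the orbit by an integer greater than $1$. So there are at most $\sum\Omega(n_j)$ such vertices, and at most $\sum\omega(n_j)-1$ orbits of clusters in all.

The $j$-th orbit of roots is the image of an orbit of critical points of $\Sigma\to D$. Suppose that the latter has $h$ points in each of the $s\rho$ discs of an orbit of discs. Then $n_j$ divides $\rho h$, so $\omega(n_j)\le\omega(\rho)+\Omega(h)\le h\,\omega(\rho)$. A disc of degree $e$ contains at most $e-1$ critical points. Summation proves the lemma.
\end{proof}

\begin{lem}\label{S}
If $dF(o')=0$, then $S(F)-\nu(F)\le\kappa(d)$.
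\end{lem}

\begin{proof}
We use the notation of Subsection \ref{pencil}. Put $x_i=(f,R_i)=\rho_i\mult F(R_i)$. Then $x_i\ge m\ge2$, $\sum x_i=W$ and $\omega(\rho_i)\le\omega(x_i)$. We have
$$\omega(x)\le x,\qquad\omega(x)\le2+\tfrac x4,\qquad\omega(x)\le\tfrac{3x}4\ \ (x\ge3),\qquad\omega(x)\le\tfrac x2\ \ (x\ge5).$$
Also $\omega(\rho_i)\le x_i/2$ if $\rho_i\ne x_i$. So, if $A_x$ is the number of $i$ with $\rho_i=x_i=x$, then
\begin{equation}\label{exc}
S\le\tfrac12W+A_2+\tfrac12A_3+A_4 .
\end{equation}
If all three $A_x$ vanish, then $S\le d-1$ and we are done. This covers the case $m\ge5$. It also covers the case $\nu=1$, since $B$ is singular when $\Sigma$ is not a disc. We may thus assume that $\nu\ge2$ and $m\le4$, and we must prove that $S\le\kappa(d)+2$. The inequality $S<d+1$ is always sufficient.

We need two observations. First, if $\Gamma$ is a smooth branch of $f=0$ which is not tangent to the other branches, then restricting $J$ to $\Gamma$ gives
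\begin{equation}\label{GJ}
(\Gamma,J)=(\Gamma,g)+m-2 .
\end{equation}
Second, let $A_m>0$. Then some $R_i$ is smooth, is not tangent to $f=0$, and has smooth image. Choose $v$ vanishing on this image. The initial form of $g$ then has a linear factor which does not divide that of $f$, so the Jacobian of the two initial forms is not zero. With $m'=\mult g$ we get
\begin{equation}\label{multJ}
I\le\mult J=m+m'-2,\qquad m\le m'\le d/m .
\end{equation}

{\it Case $m=4$.} We may assume that $A_4>0$. Put $d=4m'+\eta$. By \eqref{multJ} and Lemma \ref{W},
\begin{equation}\label{m4}
S\le2I+\tfrac14W\le d+3-\tfrac14m'-\tfrac9{16}\eta .
\end{equation}
If $\eta\ge2$, then $S<d+1$. If $\eta=0$, then $S\le d+2$ for $m'=4$ and $S\le d+1$ for $m'>4$. In both cases $S\le d+\Omega(m')=\kappa(d)+2$.

Let $\eta=1$. After one blowup, the strict transforms of $f=0$ and $g=0$ have one common point, and both are smooth there. Let $\Gamma$ be the branch of $f=0$ through this point. Its tangent divides both initial forms, and hence their Jacobian. So some $R_i$ is tangent to $\Gamma$. If $R_i$ is singular, then $I\le m'+1$. If $R_i$ is smooth, then $x_i=5$. Indeed, for singular $\Gamma$ the strict transform of $\Gamma$ is tangent to the exceptional curve, while that of $R_i$ is not; for smooth $\Gamma$, \eqref{GJ} gives $(\Gamma,J)=\mult J+1$, so $(\Gamma,R_i)=2$. In either case the bound \eqref{m4} improves by at least $5/4$, and $S<d+1$.

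{\it Case $m=3$.} Here $W\le\frac53d-3$, and $A_3\le\frac13d+1$ by \eqref{multJ}. If $A_4=0$, then \eqref{exc} gives $S<d$. Let $A_4>0$, and blow up $o'$. A branch with $x_i=4$ meets the strict transform of $f=0$ at a smooth point of the latter. If this strict transform is smooth everywhere, then $\mu\le6$, and
$$S\le\tfrac34W\le\tfrac34\min\{d+5,\ \tfrac53d-3\}<d+1 .$$
Otherwise it meets the exceptional curve at one singular point and one smooth point. The smooth point belongs to a branch $\Gamma$ as in \eqref{GJ}, and all $R_i$ with $x_i=4$ are tangent to $\Gamma$. By \eqref{GJ} and Noether's formula,
$$A_3+2A_4\le(\Gamma,J)=(\Gamma,g)+1\le\sum m_p+1 .$$
Now \eqref{exc} and Lemma \ref{W} give $S\le d$.

{\it Case $m=2$.} We may write $f=w^2-z^j$, so that $W=d+j-2$. If $j=2$, then $S\le W=d$. Let $j\ge3$. Subtracting a series in $f$ from $g$, we make $g(0,w)$ an odd function. Give $z,w$ the weights $2,j$, and let $G$ be the initial form of $g$. The weight of $G$ is at most $d$. Since $G$ is not a constant times a power of $f$, the form $2wG_z+jz^{j-1}G_w$ is not zero. Up to sign it is the initial form of $J$. Write it as $z^aH$, where $z\nmid H$.

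Say that $R_i$ is of the first kind if $2\ord w<j\ord z$ along it, and of the second kind otherwise. The equation of a branch of the first kind has initial form $z^b$, where $b=\ord w$, and $x_i=2b$. For a branch of the second kind the initial form is not divisible by $z$, and $x_i\ge j$. So the $x_i$ of the first kind add up to $2a$.

Suppose that $z\nmid G$. Then $G$ contains $w^p$ with $p\ge3$ odd, and $d\ge3j$. On a branch of the first kind, $f$ and $g$ have orders $2b$ and $pb$, so $\rho_i\ne x_i$. Hence $S\le\frac34W<d$.

Suppose that $z\mid G$. Then $G=z^{a+1}G'$ with $z\nmid G'$. Put $\eta=d-2a-2$; the $x_i$ of the second kind add up to $j+\eta$. If $G'$ is not constant, then $\eta\ge j$. The contribution of the second kind to $S$ is then at most $\frac12(j+\eta)\le\eta$ for $j\ge5$, and at most $\frac34(j+\eta)\le\eta+2$ for $j\le4$. So $S\le2a+\eta+2=d$. If $G'$ is constant, then $d=2a+2$ and $H$ is proportional to $w$. There is just one branch of the second kind, and $g$ has order $d/2$ on it. Hence $S\le2a+\omega(d/2)=\kappa(d)+2$.
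\end{proof}

\subsection{Germs with $\kappa(d)$ parameters.}
For $p\ge2$ put
$$P(u,z)=p\int_0^z(z-u)(z-u^2)\cdots(z-u^{p-1})\,dz .$$
The critical value $y_i=P(u,u^i)$ has order $\binom i2+i(p-i+1)$, which increases strictly with $i$. So $\{y_1,\dots,y_{p-1}\}$ has $p-2$ clusters. For $p=d$, the germ $(u,z)\mapsto(u,P)$ therefore has $k=d-2$, since its page is a disc.

Now let $d=2p\ge4$, and consider the germ
$$u=w^2+\psi(z),\qquad v=P(w^2,z)+w^{2N+1}.$$
Here $N$ exceeds the orders of all $y_i$. The polynomial $\psi$ has order much larger than $N$, and is chosen so that the branch $(\psi(z),z^p)$ has multiplicity $p$ and $\Omega(p)$ characteristic exponents. The divisor $R$ consists of the line $w=0$, which maps onto this branch, and of $p-1$ branches which agree with $z=w^{2i}$ to high order. Their images agree with $v=y_i(u)\pm u^{N+1/2}$ to high order. Thus $B$ has two tangents. The two corresponding clusters contain, themselves included, $\Omega(p)$ and $(p-2)+(p-1)$ orbits of clusters.

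With weights $2,p$ for $z,w$, the initial part of the germ is $(w^2,z^p)$. So, after rescaling, the cover of the line $u+v=\eps$ tends to the cover of $u+v=1$ defined by $(w^2,z^p)$, and the two clusters shrink to its two branch points. Hence they are free, and $k=2p-3+\Omega(p)=\kappa(d)$. Theorem \ref{T2} is proved. \qed

\medskip
By \eqref{mu}, on each series $\mu(B)$ is an affine function of $n_1,\dots,n_k$ with positive coefficients. So a series with $k$ parameters contains asymptotically $cN^k$ types with $\mu(B)\le N$, where $c>0$. This proves Corollary \ref{C1}.

\section{Proof of Theorem \ref{T3}}

There are two cases: $({\rm I})$ $dF(o')\ne0$, and $({\rm II})$ $dF(o')=0$.

\subsection{Case $({\rm I})$.}
Put $\mathcal O=\mathbb C\{z\}$. The germ is a one-parameter unfolding of $w^5$, so by versality it is equivalent to some $F_Q$. We may translate $w$ by an element of $z\mathcal O$ and multiply it by a unit of $\mathcal O$. If the four roots of $Q$ coincide, we get $(z,w^5)$. Otherwise let $a$ be the least order of a difference of roots. After a translation all roots have order at least $a$. Then $Q=z^{4a}q(w/z^a)$, and $q$ tends to a quartic $\bar q(x)$ as $z\to0$. The critical values, that is, the roots of $F_*R$, have order at least $5a>1$. Their coefficients of $z^{5a}$ are the critical values of $\int_0^x\bar q\,dx$. By the Hurwitz formula, the list of cycle types of this quintic over its finite critical values is one of
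$$[2,2,2,2],\ \ [3,2,2],\ \ [22,2,2],\ \ [3,3],\ \ [22,22],\ \ [3,22],\ \ [4,2],\ \ [32,2].$$

In each case we express $Q$ through several series, which we call {\it coordinates}. For fixed parameters, these range over a vector space defined by lower bounds on their orders, minus the zeros of a polynomial in finitely many coefficients. Any two points of such a set are joined by a complex line with finitely many points removed. The orders of contact of the critical values are constant along this line, so it gives a deformation. In each case, substitution shows that the polynomial in the table belongs to the same set.

We repeatedly use the following identity, in which $S$ is a monic quadratic polynomial:
\begin{equation}\label{int}
\int_{s-\sqrt X}^{s+\sqrt X}((w-s)^2-X)S(w)\,dw=-\tfrac4{15}X^{3/2}\,(5S(s)+X).
\end{equation}

{\it Type $[2,2,2,2]$.} Write $Q=w^4+q_2w^2+q_3w+q_4$. The coordinates are the $q_j$, with $\ord q_j\ge ja$. Equality holds for some $j$, so $3a$ or $4a$ is an integer. We get rows 1 and 2.

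{\it Types $[3,2,2]$, $[22,2,2]$, $[3,3]$, $[22,22]$, $[3,22]$.} Call a pair of roots {\it special} if it corresponds to a critical value of type $3$ or $22$. The roots split canonically into two pairs, at least one of them special, and we write
$$Q=((w-s)^2-X_1)((w+s)^2-X_2).$$
If $\theta$ preserves the pairs, then $s,X_1,X_2\in\mathcal O$. Otherwise both pairs are special and of the same type, $s\in t\mathcal O$, $X_1\in\mathbb C\{t\}$, and $X_2(t)=X_1(-t)$. By \eqref{int}, the difference of the critical values in the $i$-th pair is a constant times $X_i^{3/2}H_i$, where
$$H_1=20s^2+X_1-5X_2,\qquad H_2=20s^2+X_2-5X_1 .$$
For a pair of type $3$ we have $\ord X_i=2a+2c$ with $c>0$; here $\ord H_i=2a$, since $\bar q$ has no triple root. For a pair of type $22$ we have $\ord X_i=2a$ and $\ord H_i=2a+b$ with $b>0$. Put $K_i=H_i$ for a pair of type $22$, and $K_i=X_i$ otherwise. Then $X_1,X_2$ are polynomials in $s,K_1,K_2$. We take $s,K_1,K_2$ as coordinates, omitting $K_2$ if the pairs are interchanged.

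If only one pair is special, then $2a\in\N$, and we get rows 3 and 4. If both are special, then $\ord s=a$, since otherwise $\bar q=x^4$. If the pairs are preserved, then $a\in\N$, and we get rows 5, 7 and 9. If they are interchanged, then $2a$ is odd, and we get rows 6 and 8.

{\it Type $[4,2]$.} We may write $Q=(w-s)(w^3+q_2w+q_3)$ over $\mathcal O$, where $\ord s=a\in\N$ and the least order of a root of the cubic is $a+c$, $c>0$. If $c=\infty$, we get row 10. Otherwise substitute $w=z^{a+c}x$. The coefficients of $z^{5a+4c}$ in the three corresponding critical values are the critical values of a quartic, whose type is $[2,2,2]$, $[3,2]$ or $[22,2]$. In the first case the quartic is not even, so $\ord q_3=3(a+c)$. The coordinates $s,q_2,q_3$ give row 10.

In the other two cases one pair of roots is distinguished, and after a translation
\begin{equation}\label{rs}
Q=(w^2-X)(w-r)(w-s),\qquad X,r,s\in\mathcal O .
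\end{equation}
The difference of the critical values in this pair is a constant times $X^{3/2}H$, where $H=5rs+X$. For type $[3,2]$ the coordinates are $s,r,X$, of orders $a$, $a+c$, $2(a+c+c')$. This is row 11. For type $[22,2]$ we have $\ord X=2(a+c)$ and $\ord r>a+c$. The last condition is equivalent to $\ord H=2a+c+b$ with $b>0$. The coordinates $s,X,H$ give row 12.

{\it Type $[32,2]$.} Again $Q$ has the form \eqref{rs}. Now $\pm\sqrt X$ give the double root of $\bar q$, and $s$ gives the simple root with the same critical value. So $a=\ord s\in\N$, and we may assume that $s=z^a$. Changing notation, write $q=(x^2-X)(x-r)(x-1)$, where $\ord X=2c>0$. Let $y_\pm$ and $y_1$ be the values of $\int_0^xq\,dx$ at $\pm\sqrt X$ and at $1$. Integration gives
$$y_+-y_-=-\tfrac4{15}X^{3/2}(5r+X),\qquad y_1-\tfrac12(y_++y_-)=\tfrac1{12}(1-6X-3X^2)(r-\xi(X)).$$
In particular, $r(0)=3/5$. Take $X$ and $r-\xi(X)$ as coordinates. If $b=\ord(r-\xi(X))<3c$, we get row 13. If all three differences of $y_+,y_-,y_1$ have order $3c$, we get row 14.

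In the remaining case $c<\infty$, and exactly one of $y_\pm$ has contact $3c+b$ with $y_1$, where $b>0$. Then $\theta$ fixes all the roots, so $c\in\N$ and $b\in\NN$. Move the two roots with the closest critical values to $x=\mp1$. Then $q=(x^2-1)(x-r_1)(x-r_2)$ with $\ord(1+r_1)=c$, and $\ord(1+5r_1r_2)=3c+b$ by \eqref{int}. The coordinates $1+r_1$ and $1+5r_1r_2$ give row 15.

These computations also give the last two columns of the table.

\subsection{Case $({\rm II})$.}
Since $(f,g)=5$, the quadratic parts of $f$ and $g$ are linearly independent and have a common factor. So we may assume that they are $zw$ and $z^2$. By the Morse lemma and a rescaling, $f=zw$ and $g=z^2+w^3+h$, where all terms of $h$ have weight greater than $6$ for the weights $3,2$ of $z,w$. Replace $h$ by $\tau h$, $\tau\in\mathbb C$. For every $\tau$ the Jacobian has initial form $3w^3-2z^2$. Hence $R$ is a cusp, on which $u$ and $v$ have orders $5$ and $6$. So $B$ always has the singularity type of $v^5=u^6$, and $F$ is deformation equivalent to $(zw,z^2+w^3)$.

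\subsection{Inequivalence of the listed germs.}
By Theorem \ref{T1}, the singularity types of the divisors $R$ and $F_*R$ are deformation invariants. We show that they separate the listed germs. Only $(z,w^5)$ has a smooth branch curve, and only for $(zw,z^2+w^3)$ does $F_*R$ have multiplicity $5$.

For a germ in the table, the type of $F_*R$ determines $a$ and the last column. If $a\ge1$, then $z=0$ is not tangent to $R$, so the type of $R$ determines the preceding column. By inspection, these data determine the row and its parameters. If $a<1$, then only rows 1--4, 6 and 8 occur. The type of $F_*R$ separates all these germs, except row 3 from row 4 and row 6 from row 8, where $a=\frac12$. But then $\mu(R)=3$ in rows 4 and 8, while in rows 3 and 6 either $\mu(R)>3$ or $R$ is not reduced. This proves Theorem \ref{T3} and the second assertion of Corollary \ref{C2}. \qed

\medskip
A transitive subgroup of $\mathbb S_5$ containing a transposition is $\mathbb S_5$. So $G_F=\mathbb S_5$ unless the cycle types of the $\sigma_i$ are $[5]$, $[22,22]$, $[3,3]$ or $[3,22]$. These give $\mathbb Z_5$, $\mathbb D_5$, $\mathbb A_5$ and $\mathbb A_5$ respectively. They occur for $(z,w^5)$ and in rows 5--9 when all parameters other than $a$ are infinite. This completes the proof of Corollary \ref{C2}.

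\section{On the invariants of germs of finite covers}

\begin{prop}\label{question}
For every $d\ge5$ there are two $d$-sheeted germs which are not deformation equivalent, but have the same singularity types of $B$ and $R$, the same monodromy group, and the same unordered collection of conjugacy classes of the $\sigma_i$. For $d\ge6$ they can be chosen with a common branch curve and with the same conjugacy class on each of its branches.
\end{prop}

\begin{proof}
For $d=5$ take rows 9 and 15 with $a=c=1$ and $b=\infty$. In both germs $R$ consists of four smooth branches; two of them are simply tangent, and all other pairs are transversal. In both, $B$ consists of three smooth branches with intersection numbers $5,5,8$. The $\sigma_i$ are two transpositions and a product of two disjoint transpositions, and $G_F=\mathbb S_5$. The germs are inequivalent by Theorem \ref{T3}.

Let $d\ge6$. Take a permutation $\sigma_1$ with three cycles, of lengths $1$, $2$ and $d-3$, and a $3$-cycle $\sigma_2$ containing one point of each of them. By the Riemann existence theorem and the Hurwitz formula, $(\sigma_1,\sigma_2^{\pm1})$ are the monodromies of polynomials $p_\pm$ of degree $d$ with critical values $0$ and $1$. Put
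$$F_\pm=\{u=z,\quad v=z^dp_\pm(w/z)\}.$$
Both germs have the branch curve $v(v-u^d)=0$ and the group $\langle\sigma_1,\sigma_2\rangle$. In both, $R$ consists of three lines with multiplicities $1$, $d-4$ and $2$.

Up to simultaneous conjugation, the generator of $\Br_2$ only interchanges the two entries of a tuple, and here the entries have different cycle types. So, by Theorem \ref{T1}, equivalence of $F_+$ and $F_-$ would make $(\sigma_1,\sigma_2)$ and $(\sigma_1,\sigma_2^{-1})$ conjugate under $\mathbb S_d$. This is impossible, because $\sigma_2$ and $\sigma_2^{-1}$ define opposite cyclic orders on the three distinct cycle lengths of $\sigma_1$.
\end{proof}

\begin{rem}
One can take for $p_-$ the complex conjugate of $p_+$. Complex conjugation preserves the orientations of $U$ and $V$, so Theorem \ref{T1} fails without the condition on the orientations of the branches of $B$.
\end{rem}

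\end{document}
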